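\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\g}{\gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Horizontal curves through arbitrary compact sets]{Whitney's question and the sharp finiteness principle for horizontal curves on arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
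\subjclass{58C25, 53C17}
\keywords{Finiteness principle; Whitney extension theorem; Heisenberg group; Carnot group}

\begin{document}

\begin{abstract}
We characterize the restrictions of horizontal $C^m$ and $C^{m,\omega}$ curves in the Heisenberg group $\H^n$ to an arbitrary compact set $K\subseteq\R$. In every Carnot group of step two, we prove a finiteness principle with the optimal number $m+2$ and a constant independent of $K$. Earlier finiteness principles allowed $K$ only finitely many isolated points. We show that the known discrete $A/V$ criterion fails without that restriction and that, for large $m$, no criterion which is convex in the vertical coordinate can replace it. Finally, there is no finiteness principle for horizontal maps $\R^d\to\H^n$ when $d\ge2$, nor for curves in certain Carnot groups of higher step.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

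This paper concerns the following problem. (Notation is collected in Section~\ref{s-prelim}.)

\smallskip
\noindent\textbf{Whitney's question for horizontal curves.} Which maps from a compact set $K\subseteq\R$ into the Heisenberg group $\H^n$ are restrictions of horizontal curves of class $C^m$, or of class $C^{m,\omega}$?
\smallskip

Its model is a classical result on real valued functions.

\begin{theorem}[\cite{W2}]\label{t-whitney}
A continuous function on a compact set $K\subseteq\R$ extends to a $C^m$ function on $\R$ if and only if its $m$th divided differences converge uniformly on $K$.
\end{theorem}

The $C^{m,\omega}$ version can be phrased as a \emph{finiteness principle}: a function extends as soon as its restrictions to sets of $m+2$ points extend with uniformly bounded seminorms. This point of view is due to Brudnyi and Shvartsman; see \cite{BS}. Fefferman proved finiteness principles, and answered Whitney's question, for functions on $\R^d$ \cite{F1,F2}.

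For horizontal curves, the problem in which all derivatives up to order $m$ are prescribed on $K$ is well understood. It was solved in the Heisenberg group in \cite{Z1} for $C^1$, in \cite{PSZ1} for $C^m$, and in \cite{SZ} for $C^{m,\omega}$. See \cite{JS} for $C^1$ curves in pliable groups and \cite{Sh} for $C^m$ curves in free groups of step two. The additional condition which appears there compares an area discrepancy $A$ with a velocity $V$.

Zimmerman \cite{Z2} took up the problem in which only the values are prescribed. He settled the case $m=1$, for which Drake, Israel, and Zimmerman have since given another solution \cite{DIZ}. For general $m$ he introduced a discrete $A/V$ condition, recalled in Section~\ref{s-AV}, and proved the following.

\begin{theorem}[{\cite[Theorem~1.5]{Z2}}]\label{t-zim}
Let $K\subseteq\R$ be compact with finitely many isolated points. A continuous map $\g:K\to\H^1$ extends to a horizontal $C^m$ curve if and only if its $m$th divided differences converge uniformly and it satisfies the discrete $A/V$ condition.
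\end{theorem}

He also proved a finiteness principle with a loss from $\omega$ to $\sqrt\omega$. Pinamonti, Speight, and Zimmerman removed the loss in \cite[Theorem~3.2]{PSZ2}, again for sets with finitely many isolated points. This hypothesis excludes even a convergent sequence, and neither result estimates the norm of an interpolant of finite data. The difficulty is that the data determine the derivatives of an extension only at accumulation points. At isolated points the derivatives must be chosen, subject to quadratic constraints.

We remove the hypothesis. For a map $\g$ from $E\subseteq\R$ into a Carnot group, set
\[
\N_\omega(\g;E)=\inf\ \sup_{s\ne t}\frac{|U^{(m)}(s)-U^{(m)}(t)|}{\omega(|s-t|)}.
\]
The infimum is over all horizontal $C^m$ curves on $\R$ which agree with $\g$ on $E$, and $U$ is the projection of the curve to the first layer. As usual, $\inf\emptyset=\infty$.

\begin{theorem}\label{t-finite}
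Let $\G$ be a Carnot group of step two, $m\ge1$, and $\omega$ a modulus of continuity. For every compact $K\subseteq\R$ with $\#K\ge m+2$ and every continuous $\g:K\to\G$,
\[
\N_\omega(\g;K)\le C\sup_{X\subseteq K,\ \#X=m+2}\N_\omega(\g;X).
\]
Here $C$ depends only on $m$ and $\G$, and only on $m$ if $\G=\H^n$. The number $m+2$ cannot be lowered.
\end{theorem}

In $\H^n$ the right side can be expressed through the data. The discrete $A/V$ condition tests $\g$ against the Newton polynomial of a finite set $X$. We instead allow one polynomial of degree at most $m$ between each two consecutive points of $X$, and we penalize the jumps of the derivatives. This finite dimensional minimization defines a number $\Lambda_\omega[X,\g]$; see Definition~\ref{d-relaxed}. The \emph{relaxed $A/V$ condition} asks that $\Lambda_\one[X,\g]$, the version with $\omega\equiv1$, tend to $0$ with $\diam X$.

\begin{theorem}\label{t-main}
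Let $K\subseteq\R$ be compact with $\#K\ge m+2$, and let $\g=(u,h):K\to\H^n$ be continuous. Then $\g$ extends to a horizontal $C^m$ curve if and only if
\begin{enumerate}
\item the $m$th divided differences of $u$ converge uniformly on $K$, and
\item $\g$ satisfies the relaxed $A/V$ condition on $K$.
\end{enumerate}
Moreover, for every modulus of continuity $\omega$, the number $\N_\omega(\g;K)$ is comparable to $\sup_{\#X=m+2}\Lambda_\omega[X,\g]$, with constants depending only on $m$.
\end{theorem}

One would prefer to keep Theorem~\ref{t-zim} as it stands, or at least to have a criterion which bounds linear expressions in $h$ by quantities computed from $u$. Neither is possible in general.

\begin{theorem}\label{t-nogo}
In each of the following statements, $K$ consists of a convergent sequence and its limit.
\begin{enumerate}
\item For every $m\ge2$, there are $K$ and $\g:K\to\H^1$ which satisfy both conditions of Theorem~\ref{t-zim}, although $\g$ has no horizontal $C^m$ extension.
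\item For every $m\ge4n+3$, there are $K$ and $u:K\to\R^{2n}$ such that the set of $h$ for which $(u,h)$ has a horizontal $C^m$ extension is not convex.
\end{enumerate}
\end{theorem}

Theorem~1.6 of \cite{Z2} proposes a criterion for arbitrary compact sets, in which the $A/V$ condition is imposed on the image of $\g$ under Whitney's linear extension operator. For fixed $u$ that criterion is convex in $h$, so by part (2) it cannot be both necessary and sufficient when $m\ge7$.

Whitney's question is posed in \cite{Z2} for domains of any dimension. Our last two results show that Theorem~\ref{t-finite} extends neither to such domains nor to all Carnot groups, whatever number replaces $m+2$.

\begin{theorem}\label{t-dim}
Fix $d\ge2$, positive integers $m,n,N$, and a modulus of continuity $\omega$. There is a constant $C$ with the following property. For every $M$ there are a compact set $K\subseteq\R^d$ and a continuous $\g:K\to\H^n$ such that
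\begin{enumerate}
\item the restriction of $\g$ to any $N$ points extends to a horizontal map $F:\R^d\to\H^n$ with $\|F\|_\omega+\max_{j\le m}\sup|D^jF|\le C$;
\item no horizontal $C^m$ extension $(U,H)$ of $\g$ to $\R^d$ satisfies $\|U\|_\omega\le M$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t-step}
For every $m\ge1$ there is a Carnot group $\G$ with three generators and the following property. For every modulus of continuity $\omega$ there is a constant $C$ such that, for all $N$ and $M$, some finite $K\subseteq\R$ and $\g:K\to\G$ satisfy $\N_\omega(\g;X)\le C$ whenever $X\subseteq K$ and $\#X\le N$, while $\N_\omega(\g;K)\ge M$.
\end{theorem}

The step of these groups is large, and we leave the following open.

\begin{question}
Does a finiteness principle hold for horizontal curves in Carnot groups of step three?
\end{question}

Section~\ref{s-prelim} fixes notation and records elementary estimates. Section~\ref{s-glue} contains the main construction. We split the isolated points into clusters of at most $m$ points, use on each cluster a curve which is already horizontal, and repair the area only in the remaining gaps. Thus the quadratic constraints of different clusters never have to be solved simultaneously. Section~\ref{s-AV} studies the relaxed $A/V$ condition. Theorems~\ref{t-finite} and~\ref{t-main} are proved in Section~\ref{s-proofs}, and Theorems~\ref{t-nogo}--\ref{t-step} in Section~\ref{s-counter}.

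\section{Preliminaries}\label{s-prelim}

We write $\co X=[\min X,\max X]$, and $|I|$ is the length of an interval $I$. In Sections~\ref{s-prelim}--\ref{s-proofs}, the letter $C$ denotes constants which depend only on $m$ and $\G$, and only on $m$ when $\G=\H^n$.

\subsection{Carnot groups of step two}
Such a group is a sum $\G=V_1\oplus V_2$ of Euclidean spaces with the product
\[
(u,z)*(u',z')=\left(u+u',\,z+z'+\tfrac12[u,u']\right),
\]
where $[\cdot,\cdot]:V_1\times V_1\to V_2$ is bilinear and skew, and its values span $V_2$. The Heisenberg group $\H^n$ has $V_1=\R^n\times\R^n$, $V_2=\R$, and
\[
[(f,g),(\tilde f,\tilde g)]=4(g\cdot\tilde f-f\cdot\tilde g).
\]
A $C^1$ map $(U,Z)$ from $\R^d$ to $\G$ is \emph{horizontal} if $dZ=\frac12[U,dU]$. For curves, this says that $Z(b)-Z(a)$ equals the \emph{area}
\[
\A(U;a,b)=\frac12\int_a^b[U,U'].
\]
We also write $\A(U;I)$ when $I$ has endpoints $a<b$. Every $C^m$ curve $U$ in $V_1$ has a horizontal $C^m$ lift, unique up to an additive constant in $Z$. Integration by parts gives
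\begin{equation}\label{e-area}
\A(U+v;a,b)=\A(U;a,b)+\int_a^b[v,U']+\A(v;a,b)\qquad\text{if }v(a)=v(b)=0.
\end{equation}

\subsection{Function spaces}
A \emph{modulus of continuity} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. To treat $C^m$ at the same time, we call $\omega$ a \emph{gauge} if it is a modulus of continuity or the constant function $\one$. In either case $\omega$ is nondecreasing and $\omega(t)/t$ is nonincreasing. Put
\[
\Phi(t)=t^m\omega(t),\qquad \|U\|_{\omega,J}=\sup_{s\ne t\in J}\frac{|U^{(m)}(s)-U^{(m)}(t)|}{\omega(|s-t|)},\qquad \|U\|_\omega=\|U\|_{\omega,\R}.
\]
On $\R^d$ we use $D^mU$ in place of $U^{(m)}$. Note that $\|U\|_{\one,J}$ is the oscillation of $U^{(m)}$ on $J$. Continuing $U$ beyond a compact interval $J$ by its Taylor polynomials at the endpoints gives a curve on $\R$ with seminorm $\|U\|_{\omega,J}$. The definition of $\N_\omega$ applies to all gauges.

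The papers \cite{Z2,PSZ2} also require $Z\in C^{m,\omega}(\R)$. For compact $K$ this yields the same class of restrictions: multiply $U$ by a cutoff function equal to $1$ on $\co K$, and lift again.

The $m$th divided differences $u[X]$ \emph{converge uniformly on $K$} if $|u[X]-u[Y]|\to0$ uniformly as $\diam(X\cup Y)\to0$, where $X,Y\subseteq K$ have $m+1$ points each.

\subsection{Elementary estimates}
Functions in this subsection take values in a Euclidean space, and $\omega$ is a gauge.

\begin{lemma}\label{l-basic}
Let $J$ be a compact interval of length $\ell$, and let $v\in C^m(J)$.
\begin{enumerate}
\item If $v\in C^{m+1}(J)$ and $|v^{(m+1)}|\le M\omega(\ell)/\ell$, then $\|v\|_{\omega,J}\le M$.
\item If $v$ vanishes at $m+1$ points of $J$, then $|v^{(j)}|\le\|v\|_{\omega,J}\,\Phi(\ell)\ell^{-j}$ for $0\le j\le m$.
\item If, in addition to the hypothesis of (2), $\chi$ is a smooth scalar function with $|\chi^{(j)}|\le C\ell^{-j}$ for $j\le m+1$, then $\|\chi v\|_{\omega,J}\le C\|v\|_{\omega,J}$.
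\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $t\omega(\ell)/\ell\le\omega(t)$ for $t\le\ell$. For (2), take a unit vector $e$. By Rolle's theorem, each derivative of $v\cdot e$ of order at most $m$ has a zero in $J$. This gives the case $j=m$, and the others follow by integration. For (3), write $(\chi v)^{(m)}=\chi v^{(m)}+R$. By (2), both $\sup|R'|$ and $\sup|\chi'|\sup|v^{(m)}|$ are at most $C\|v\|_{\omega,J}\,\omega(\ell)/\ell$, and we conclude as in (1).
\end{proof}

If $v\in C^m(\R)$ is supported in $J$, then $\|v\|_\omega=\|v\|_{\omega,J}$ and $|v^{(m)}|\le\|v\|_\omega\,\omega(|J|)$.

\begin{lemma}\label{l-sum}
Let $v_i\in C^m(\R)$ be supported in intervals $J_i$ with disjoint interiors and bounded union. If there are infinitely many, assume that $\sup|v_i^{(m)}|\to0$. Then $v=\sum v_i$ is of class $C^m$, and for every interval $J$,
\[
\|v\|_{\omega,J}\le2\sup\{\|v_i\|_\omega:J_i\cap J\ne\emptyset\}.
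\]
\end{lemma}

\begin{proof}
The series converges in $C^m$, and at most two terms contribute to $v^{(m)}(s)-v^{(m)}(t)$.
\end{proof}

\section{Gluing horizontal curves}\label{s-glue}

Throughout this section $\G$ has step two and $\omega$ is a gauge.

\subsection{Correcting the area in one interval}
Correcting the area by perturbations supported in the gaps of $K$ is the method of \cite{Z1,PSZ1,SZ}. Perturbations chosen by linear algebra so as not to disturb other vertical coordinates are used in \cite{Sh}. The version below compares two curves directly, so it needs no formula for the attainable areas.

\begin{lemma}\label{l-pair}
Given an open interval $J$ and $k$ linear functionals on $C_c^\infty(J)$, there are $\varphi,\psi$ in their common kernel with $\int\varphi\psi'=1$. Their $C^{m+1}$ norms are bounded in terms of $m$, $k$, and $|J|$ only.
\end{lemma}

\begin{proof}
Fix pairs $\alpha_j,\beta_j\in C_c^\infty(J)$, $0\le j\le k$, such that $\int\alpha_j\beta_j'=1$ and different pairs have disjoint supports. Put
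\[
\varphi=\sum(a_j\alpha_j+b_j\beta_j),\qquad\psi=\sum(a_j\beta_j-b_j\alpha_j).
\]
Then $\int\varphi\psi'=\sum(a_j^2+b_j^2)$. The functionals impose $2k$ homogeneous linear conditions on the $2k+2$ coefficients, so there is a solution of norm one.
\end{proof}

\begin{lemma}\label{l-correct}
Let $I=[a,b]$ have length $\ell$. Suppose that $U\in C^m(I,V_1)$ and $\tilde U\in C^1(I,V_1)$ agree at $a$ and $b$, that $\zeta\in V_2$, and that
\[
\|U\|_{\omega,I}\le M,\qquad|\tilde U'-U'|\le M\Phi(\ell)/\ell,\qquad|\zeta|\le M^2\Phi(\ell)^2.
\]
Then there is $w\in C_c^\infty((a,b),V_1)$ with $\|w\|_\omega\le CM$ and $\A(U+w;I)=\A(\tilde U;I)+\zeta$.
\end{lemma}

\begin{proof}
We may assume $M>0$. Rescale $I$ to $[0,1]$, divide both curves by $M\Phi(\ell)$, and divide $\zeta$ by its square. Then $v=\tilde U-U$ satisfies $|v|,|v'|\le1$, and $|\zeta|\le1$. Also $U=P+R$, where $P$ is a polynomial of degree at most $m$ and $|R'|\le1$. By Lemma~\ref{l-basic}(1), it suffices to find $w$ with $|w^{(m+1)}|\le C$. We have no bound on $P$, so we first eliminate its contribution.

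Fix $\beta_0,\dots,\beta_{m-1}\in C_c^\infty(0,1)$ with $\int\beta_it^j\,dt=\delta_{ij}$ for $0\le j<m$, and let
\[
w_1=\sum_i\beta_i\int_0^1v(t)t^i\,dt.
\]
Then $\|w_1\|_{C^{m+1}}\le C$ and $\int[v-w_1,P']=0$. By \eqref{e-area}, the remaining error is
\[
\xi:=\A(\tilde U;I)+\zeta-\A(U+w_1;I)=\zeta+\int_0^1[v-w_1,R']+\A(v;I)-\A(w_1;I).
\]
Hence $|\xi|\le C$.

Fix a basis of $V_2$ of the form $[e_i,\tilde e_i]$, $1\le i\le s$, with unit vectors $e_i,\tilde e_i$. Write $\xi=\sum c_i[e_i,\tilde e_i]$, so that $|c_i|\le C$. Divide $(0,1)$ into $s$ equal intervals. On the $i$th one, apply Lemma~\ref{l-pair} to the $2s$ coordinates of
\[
\varphi\mapsto\int\varphi\,[e_i,(U+w_1)'],\qquad\varphi\mapsto\int\varphi\,[\tilde e_i,(U+w_1)'],
\]
obtaining $\varphi_i,\psi_i$. Then $w_2=\sum(\varphi_ie_i+c_i\psi_i\tilde e_i)$ satisfies
\[
\|w_2\|_{C^{m+1}}\le C,\qquad\int_0^1[w_2,(U+w_1)']=0,\qquad\A(w_2;I)=\xi.
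\]
By \eqref{e-area}, $w=w_1+w_2$ is as required. In $\H^n$ we have $s=1$ and the bracket has norm $4$, so $C$ does not depend on $n$.
\end{proof}

In particular, $\N_\omega(\g;X)<\infty$ whenever $\#X=m+1$. Indeed, take for $U=\tilde U$ the polynomial which interpolates the first layer component of $\g$, and apply the lemma between consecutive points with $M$ large.

\subsection{Wide gaps and clusters}
Let $K\subseteq\R$ be compact with $\#K\ge m+1$. A \emph{gap} is a bounded component of $\R\setminus K$. A gap $I$ is \emph{wide} if its endpoints belong to a set $X_I\subseteq K$ with
\[
\#X_I=m+1,\qquad\diam X_I\le m|I|.
\]
We fix one such set for each wide gap. All other gaps are \emph{narrow}. If $m=1$, every gap is wide. If $m\ge2$, every gap which ends at an accumulation point of $K$ is wide. So the endpoints of narrow gaps are isolated in $K$.

A \emph{cluster} is an equivalence class of isolated points of $K$, for the equivalence relation generated by being the two endpoints of a narrow gap. It may be a single point.

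\begin{lemma}\label{l-cluster}
A cluster $S$ has at most $m$ points. Each of the two components of $\R\setminus K$ adjacent to $\co S$ is unbounded or a wide gap, and the smaller of their lengths, $\ell_S$, is finite. There is a set $X_S$ with
\[
S\subseteq X_S\subseteq K,\qquad\#X_S=m+1,\qquad\diam X_S\le m^2\ell_S.
\]
\end{lemma}

\begin{proof}
Among $m$ consecutive gaps, the longest is wide, as their $m+1$ endpoints show. Hence $\#S\le m$. The adjacent components exist because the points of $S$ are isolated. They are not narrow gaps, by the definition of $S$, and one of them is bounded because $S\ne K$.

Let $I$ be an adjacent gap with $|I|=\ell_S$. If $S$ is a point, take $X_S=X_I$. Otherwise let $J$ be the longest gap in $\co S$. The set $S\cup X_I$ has at least $m+1$ points and contains the endpoints of $J$. Since $J$ is narrow and $S$ meets $X_I$,
\[
m|J|<\diam(S\cup X_I)\le(m-1)|J|+m|I|.
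\]
Thus $|J|<m|I|$ and $\diam(S\cup X_I)\le m^2|I|$. Choose $X_S$ with $m+1$ points between $S$ and $S\cup X_I$.
\end{proof}

The next lemma is the classical finiteness principle on the line; see \cite{W2,BS}, and \cite{Shv} for more on the one dimensional theory. We include a proof to record that the constant depends only on $m$.

\begin{lemma}\label{l-linear}
Let $\omega$ be a modulus of continuity, $\#K\ge m+2$, and $u:K\to V_1$ continuous. Suppose that the restriction of $u$ to any $m+2$ points has a $C^m$ extension of seminorm at most $M$. Then $u$ has a $C^m$ extension $U_0$ with $\|U_0\|_\omega\le C(m)M$.
\end{lemma}

\begin{proof}
For $\#X=m+1$, let $P_X$ be the polynomial of degree at most $m$ which interpolates $u$ on $X$. If two such sets $X,Y$ lie in a compact interval $J$, then
\begin{equation}\label{e-exchange}
|(P_X-P_Y)^{(j)}|\le2(m+1)M\,\Phi(|J|)|J|^{-j}\quad\text{on }J,\qquad0\le j\le m.
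\end{equation}
Indeed, if $\#(X\cup Y)=m+2$, compare both polynomials with an extension of $u|_{X\cup Y}$ by Lemma~\ref{l-basic}(2). In general, exchange one point at a time.

Suppose $K$ is finite, so that it is a union of clusters separated by wide gaps. Put $U_0=P_{X_S}$ on $\co S$ and on any unbounded component adjacent to it. On the wide gap $I$ between clusters $S<S'$, put $U_0=\chi P_{X_S}+(1-\chi)P_{X_{S'}}$. Here $\chi$ is $1$ near the left endpoint and $0$ near the right one, with $|\chi^{(j)}|\le C|I|^{-j}$ for $j\le m+1$. Since $\ell_S,\ell_{S'}\le|I|$, \eqref{e-exchange} gives $|U_0^{(m+1)}|\le CM\omega(|I|)/|I|$ on $I$. Off the wide gaps, $U_0^{(m+1)}=0$.

If $[s,t]$ contains no whole wide gap, then it meets at most two, and Lemma~\ref{l-basic}(1) gives
\[
|U_0^{(m)}(s)-U_0^{(m)}(t)|\le CM\omega(t-s).
\]
Otherwise, let $s'\in S$ be the left endpoint of the first wide gap contained in $[s,t]$, and let $t'\in S'$ be the right endpoint of the last. The previous case applies to $[s,s']$ and $[t',t]$. Since $\ell_S,\ell_{S'}\le t-s$, \eqref{e-exchange} bounds $|U_0^{(m)}(s')-U_0^{(m)}(t')|$ by $CM\omega(t-s)$ as well.

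For infinite $K$, apply this to increasing finite subsets with dense union. The extensions agree at $m+1$ fixed points, so Lemma~\ref{l-basic}(2) and the Arzel\`a--Ascoli theorem give a subsequence which converges locally in $C^m$.
\end{proof}

\subsection{The construction}

\begin{proposition}\label{p-glue}
Let $K\subseteq\R$ be compact with $\#K\ge m+1$, and let $\g=(u,z):K\to\G$. Suppose that $U_0\in C^m(\R,V_1)$ extends $u$ and $\|U_0\|_\omega<\infty$. For each $X\subseteq K$ with $\#X=m+1$, let $(U_X,Z_X)$ be a horizontal $C^m$ curve which agrees with $\g$ on $X$ and has $\|U_X\|_\omega<\infty$. Put
\[
\mu(t)=\max\Big\{\sup_{|J|\le t}\|U_0\|_{\omega,J},\ \sup_{\diam X\le t}\|U_X\|_\omega\Big\}\in[0,\infty].
\]
If $\mu(t)\omega(t)\to0$ as $t\to0$, then $\g$ has a horizontal $C^m$ extension $(U,Z)$ with $\|U\|_\omega\le C\sup\mu$.
\end{proposition}

\begin{proof}
\emph{Step 1: the clusters.} For a cluster $S$, let $J_S$ be the closed $\ell_S/3$-neighborhood of $\co S$. These intervals are disjoint, and $J_S\cap K=S$. Choose a smooth $\chi_S$, supported in $J_S$ and equal to $1$ on $\co S$, with $|\chi_S^{(j)}|\le C\ell_S^{-j}$ for $j\le m+1$. Set
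\[
v_S=\chi_S\,(U_{X_S}-U_0).
\]
The difference $U_{X_S}-U_0$ vanishes on $X_S$, and $\co(J_S\cup X_S)$ has length at most $(m^2+1)\ell_S$. By Lemma~\ref{l-basic}(3), $\|v_S\|_\omega$ is finite and
\begin{equation}\label{e-vS}
\|v_S\|_\omega\le C\mu(C\ell_S),\qquad\sup|v_S^{(m)}|\le C\mu(C\ell_S)\,\omega(C\ell_S).
\end{equation}
For each $\delta>0$, only finitely many clusters have $\ell_S>\delta$. So Lemma~\ref{l-sum} shows that $U_1=U_0+\sum_Sv_S$ is of class $C^m$ with finite seminorm. We have $U_1=u$ on $K$, and $U_1=U_{X_S}$ on $\co S$. Consequently
\begin{equation}\label{e-gap}
\A(U_1;a,b)=z(b)-z(a)
\end{equation}
for every narrow gap $(a,b)$.

\emph{Step 2: the wide gaps.} Let $I=(a,b)$ be wide. The interval $\co X_I$ contains $m+1$ points of $K$, so for each cluster $S$ it contains a point of $K\setminus S$. If it also meets $J_S$, then $\frac23\ell_S\le\diam X_I\le m|I|$. Hence \eqref{e-vS} and Lemma~\ref{l-sum} give
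\[
M_I:=\|U_1\|_{\omega,\co X_I}+\|U_{X_I}\|_\omega\le C\mu(C|I|),
\]
and $M_I$ is finite. Since $U_{X_I}-U_1$ vanishes on $X_I$, Lemma~\ref{l-basic}(2) yields
\[
|U_{X_I}'-U_1'|\le CM_I\Phi(|I|)/|I|\quad\text{on }I.
\]
Apply Lemma~\ref{l-correct} with $\tilde U=U_{X_I}$ and $\zeta=0$. We obtain $w_I\in C_c^\infty(I,V_1)$ with $\|w_I\|_\omega\le CM_I$ and
\[
\A(U_1+w_I;I)=\A(U_{X_I};I)=z(b)-z(a).
\]
By Lemma~\ref{l-sum} again, $U=U_1+\sum_Iw_I$ is of class $C^m$, and $\|U\|_\omega$ is finite and at most $C\sup\mu$. It extends $u$ and satisfies \eqref{e-gap} for every gap.

\emph{Step 3: the lift.} Let $(U,Z)$ be the lift with $Z=z$ at $\min K$. The function $D=z-Z$ on $K$ takes the same value at both ends of each gap. Extend it to $\co K$ by making it constant on the closure of each gap. It is then locally constant away from the accumulation points of $K$.

Let $a$ be an accumulation point, and let $b\in K\setminus\{a\}$ be close to $a$. Choose $X\subseteq K$ containing $a$ and $b$, with $\#X=m+1$ and $\diam X\le2|b-a|$. The function $v=U_X-U$ vanishes on $X$, and its seminorm stays bounded as $b\to a$. By Lemma~\ref{l-basic}(2), $|v|=O(|b-a|)$ and $|v'|=O(1)$ on $\co X$. Thus \eqref{e-area} gives
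\[
D(b)-D(a)=\A(U_X;a,b)-\A(U;a,b)=O(|b-a|^2).
\]
The same bound holds when $b$ lies in a gap, since we may replace $b$ by the endpoint of the gap nearer to $a$. So $D$ is differentiable with derivative $0$ at every point of $\co K$. Therefore $D=0$, that is, $Z=z$ on $K$.
\end{proof}

\section{The relaxed $A/V$ condition}\label{s-AV}

In this section $\g=(u,h)$ takes values in $\H^n$. Let $\#X=m+1$, and let $P$ be the Newton polynomial of $u$ on $X$. Up to the choice of norm on $V_1$, the \emph{discrete $A/V$ condition} of \cite{Z2} requires that
\begin{equation}\label{e-discrete}
\frac{|h(b)-h(a)-\A(P;a,b)|}{(\diam X)^{2m}+(\diam X)^m\int_a^b|P'|}\to0
\end{equation}
as $\diam X\to0$, uniformly over $X\subseteq K$ and $a<b$ in $X$. We modify it as follows.

\begin{definition}\label{d-relaxed}
Let $\omega$ be a gauge and $X=\{x_0<\dots<x_k\}$. Put $I_i=[x_{i-1},x_i]$, $\ell_i=|I_i|$, and $L_i=\ell_i+\ell_{i+1}$. Then $\Lambda_\omega[X,\g]$ is the infimum of all $\lambda>0$ for which there are polynomials $P_1,\dots,P_k:\R\to\R^{2n}$ of degree at most $m$ such that $P_i=u$ at both ends of $I_i$ and
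\begin{align}
|P_{i+1}^{(j)}(x_i)-P_i^{(j)}(x_i)|&\le\lambda\,\Phi(L_i)L_i^{-j}&&(1\le i<k,\ 1\le j\le m),\label{e-jump}\\
|h(x_i)-h(x_{i-1})-\A(P_i;I_i)|&\le\lambda^2\Phi(\ell_i)^2+\lambda\,\Phi(\ell_i)\int_{I_i}|P_i'|&&(1\le i\le k).\label{e-AV}
\end{align}
We say that $\g$ satisfies the \emph{relaxed $A/V$ condition on $K$} if $\Lambda_\one[X,\g]\to0$ as $\diam X\to0$, uniformly over $X\subseteq K$ with $\#X=m+1$.
\end{definition}

The form of the right side of \eqref{e-AV} is that of the $\omega$-velocity of \cite{SZ}.

\begin{proposition}\label{p-compare}
If $2\le\#X\le m+2$, then $\frac14\Lambda_\omega[X,\g]\le\N_\omega(\g;X)\le C\Lambda_\omega[X,\g]$.
\end{proposition}

\begin{proof}
Let $(U,H)$ be horizontal and agree with $\g$ on $X$, with $\|U\|_\omega\le\lambda$. Let $P_i$ interpolate $U$ at $m+1$ points of $I_i$ which include both ends. By Lemma~\ref{l-basic}(2),
\[
|(U-P_i)^{(j)}|\le\lambda\Phi(\ell_i)\ell_i^{-j}\quad\text{on }I_i,\qquad 0\le j\le m.
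\]
This gives \eqref{e-jump} with $2\lambda$. Together with \eqref{e-area}, it gives \eqref{e-AV} with $4\lambda$.

Conversely, suppose \eqref{e-jump} and \eqref{e-AV} hold. For $0<i<k$, let $Q_i$ be whichever of $P_i,P_{i+1}$ belongs to the shorter interval. Put $Q_0=P_1$ and $Q_k=P_k$. If $Q_i\ne P_i$, then $L_i\le2\ell_i$; if $Q_{i-1}\ne P_i$, then $L_{i-1}\le2\ell_i$. Taylor's formula and \eqref{e-jump} therefore bound the $j$th derivatives of $Q_{i-1}-P_i$ and $Q_i-P_i$ on $I_i$ by $C\lambda\Phi(\ell_i)\ell_i^{-j}$.

On $I_i$, define $U_0=\chi Q_{i-1}+(1-\chi)Q_i$, with $\chi$ as in the proof of Lemma~\ref{l-linear}. Continue $U_0$ by $Q_0$ and $Q_k$ outside $\co X$. Then $U_0$ is smooth, $U_0=u$ on $X$, and
\begin{equation}\label{e-close}
|(U_0-P_i)^{(j)}|\le C\lambda\Phi(\ell_i)\ell_i^{-j}\quad\text{on }I_i,\qquad0\le j\le m+1.
\end{equation}
There are at most $m+1$ intervals, so Lemma~\ref{l-basic}(1) gives $\|U_0\|_\omega\le C\lambda$.

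It remains to correct the areas. Fix $i$, drop it from the notation, and write $I=[a,b]$. By \eqref{e-AV},
\[
h(b)-h(a)-\A(P;I)=\alpha+\zeta,\qquad|\alpha|\le\lambda\Phi(\ell)\int_I|P'|,\qquad|\zeta|\le\lambda^2\Phi(\ell)^2.
\]
Let $\mathcal J(f,g)=(-g,f)$, so that $[\mathcal Jy,y]=4|y|^2$, and let $\beta(t)=(t-a)(b-t)$. Put $v=c\beta\mathcal JP'$, where the constant $c$ is chosen so that
\[
\int_I[v,P']=4c\int_I\beta|P'|^2=\alpha.
\]
(If $P'=0$, take $v=0$.) By the equivalence of norms on polynomials of bounded degree, applied to the functions $P'\cdot e$, we have
\[
\ell^3\sup_I|P'|^2\le C\int_I\beta|P'|^2,\qquad\ell\sup_I|P''|\le C\sup_I|P'|.
\]
Hence $|v'|\le C\lambda\Phi(\ell)/\ell$, and $|\A(v;I)|\le C\lambda^2\Phi(\ell)^2$. By \eqref{e-area}, the curve $\tilde U=P+v$ satisfies
\[
h(b)-h(a)=\A(\tilde U;I)+\zeta-\A(v;I).
\]
In view of \eqref{e-close}, Lemma~\ref{l-correct} applies to $U_0$ and $\tilde U$ with $M=C\lambda$. Adding the resulting corrections to $U_0$ and lifting gives $\N_\omega(\g;X)\le C\lambda$.
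\end{proof}

\begin{remark}
For $m\le2$ no minimization is needed. In Theorem~\ref{t-main}, condition (2) may then be replaced by \eqref{e-discrete} for consecutive $a<b$ in $X$, with $b-a$ in place of $\diam X$ in the denominator. This is sufficient for every $m$, since we may take all $P_i=P$. For necessity, let $(U,H)$ be an extension and $\varepsilon=\|U\|_{\one,\co X}$. Then $v=U-P$ has $|v^{(m)}|\le\varepsilon$ on $\co X$ and vanishes at $a$ and $b$. For $m\le2$ this gives $|v'|\le\varepsilon(b-a)^{m-1}$ on $[a,b]$, and \eqref{e-area} applies.
\end{remark}

\begin{remark}
In \cite[Theorem~3.2]{PSZ2}, the interpolants $(U,H)$ of the $(m+2)$-point sets have seminorm at most $M$ but need not be horizontal. Instead, after a left translation making $U(a)=0$, the Taylor polynomial $T$ of $U$ at $a$ is assumed to satisfy
\[
|h(b)-h(a)-\A(T;a,b)|\le C M\Big(\Phi(b-a)^2+\Phi(b-a)\int_a^b|T'|\Big).
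\]
Choose $P_i$ as in the first paragraph of the proof above, and let $I_i=[a,b]$. On $I_i$ we have $|(T-P_i)'|\le2M\Phi(\ell_i)/\ell_i$ and $|P_i|\le\int_{I_i}|P_i'|$. Since \eqref{e-AV} is invariant under left translations, it follows that $\Lambda_\omega[X,\g]$ is bounded in terms of $m$ and $M$. So Theorem~\ref{t-main} extends that theorem, in its own formulation, to all compact sets.
\end{remark}

\section{Proofs of the main theorems}\label{s-proofs}

\subsection{The finiteness principle}

\begin{proof}[Proof of Theorem~\ref{t-finite}]
Write $\g=(u,z)$, and let $M$ be any finite number larger than the supremum. Lemma~\ref{l-linear} gives an extension $U_0$ of $u$ with $\|U_0\|_\omega\le CM$. Each set $X$ of $m+1$ points lies in a set of $m+2$ points, so we may choose a horizontal interpolant on $X$ with $\|U_X\|_\omega\le M$. Then $\mu\le CM$, and $\mu(t)\omega(t)\to0$. Proposition~\ref{p-glue} gives $\N_\omega(\g;K)\le CM$.

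For sharpness, take $K=[0,1]$ and $\g=(fe,0)$, where $e\in V_1$ is nonzero and $f$ is continuous but not differentiable. If $p$ is the polynomial interpolating $f$ at $m+1$ points, then $(pe,0)$ is horizontal with seminorm $0$. Yet $\g$ has no $C^m$ extension.
\end{proof}

\subsection{Answering Whitney's question}
We first prove the $C^m$ statement in all groups of step two.

\begin{theorem}\label{t-Cm}
Let $\G$ have step two, let $K\subseteq\R$ be compact with $\#K\ge m+1$, and let $\g=(u,z):K\to\G$ be continuous. Then $\g$ has a horizontal $C^m$ extension if and only if the $m$th divided differences of $u$ converge uniformly on $K$, and $\N_\one(\g;X)\to0$ as $\diam X\to0$, uniformly over $X\subseteq K$ with $\#X=m+1$.
\end{theorem}

\begin{proof}
If $(U,Z)$ is an extension, then $\N_\one(\g;X)\le\|U\|_{\one,\co X}$. Necessity thus follows from the uniform continuity of $U^{(m)}$ on $\co K$ and Theorem~\ref{t-whitney}.

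Conversely, Theorem~\ref{t-whitney} gives a $C^m$ extension $U_0$ of $u$, which we may take with compact support. Choose horizontal interpolants with $\|U_X\|_\one\le\N_\one(\g;X)+\diam X$. These seminorms are finite by the observation after Lemma~\ref{l-correct}. For the gauge $\omega=\one$ we now have $\mu(t)\to0$, and Proposition~\ref{p-glue} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
The first assertion follows from Theorem~\ref{t-Cm} and Proposition~\ref{p-compare}. The second follows from Theorem~\ref{t-finite}, Proposition~\ref{p-compare}, and the trivial bound $\N_\omega(\g;X)\le\N_\omega(\g;K)$.
\end{proof}

\section{Counterexamples}\label{s-counter}

In $\H^n$ we fix a basis $e_1,\dots,e_{2n}$ of $V_1$ with $[e_{2i-1},e_{2i}]=1$ and all other pairs commuting.

\subsection{Limits of the $A/V$ conditions}

\begin{proof}[Proof of Theorem~\ref{t-nogo}]
Let $a_j=2^{-j}$ and $r_j=4^{-j}$, for all $j$ so large that $8mr_j\le a_j$. For $k\le m$, put
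\[
K_k=\{0\}\cup\bigcup_j\{a_j+ir_j:0\le i<k\}.
\]
For a curve $U$, write $U_j(t)=r_j^{-m}U(a_j+r_jt)$. By Rolle's theorem, a $C^m$ function which vanishes on $K_k$ has all derivatives up to order $m$ equal to zero at $0$.

(1) Take $K=K_m$ and $u=0$. Let $h$ be the restriction to $K$ of $\sum_jr_j^{2m}\beta((t-a_j)/r_j)$, where $\beta\in C_c^\infty(-1,1)$ and $\beta(0)=1$. This sum is of class $C^m$, so the divided differences converge. On $K$, the function $h$ vanishes except that $h(a_j)=a_j^{4m}$. A set $X\subseteq K$ of $m+1$ points which contains $a_j$ has diameter at least $a_j/4$. So the quotient in \eqref{e-discrete} is $O((\diam X)^{2m})$.

Suppose $(U,H)$ is a horizontal $C^m$ extension. Then $U^{(m)}(0)=0$, so $U_j^{(m)}\to0$ uniformly on $[0,m-1]$. As $U_j$ vanishes at $0,\dots,m-1$, it follows that $U_j\to0$ in $C^1([0,1])$. But horizontality requires $\A(U_j;0,1)=-1$, a contradiction.

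(2) Take $k=m-2\ge4n+1$ and $K=K_k$. Let $W(t)=t(t-1)\cdots(t-k+1)$ and $I_i=[i-1,i]$ for $1\le i<k$. Let $p$ be a polynomial with
\[
p'(t)=e_1+te_2+\sum_{i=3}^{2n}t^{2i-3}e_i.
\]
For an affine map $q:\R\to V_1$, the bracket $Q(q)=[q,q']$ is a constant, and $[q,p']$ is a polynomial of degree at most $4n-2\le k-3$. Put $q_\pm=e_1\pm te_2$, so that $Q(q_\pm)=\pm1$. Comparing powers of $t$ shows that $[q,p']=0$ if and only if $q$ is a multiple of $q_+$. By \eqref{e-area},
\begin{equation}\label{e-T}
\A(p+Wq;I_i)-\A(p;I_i)=T_i\big([q,p'],Q(q)\big),\qquad T_i(\pi,c):=\int_{I_i}W\pi+\frac c2\int_{I_i}W^2.
\end{equation}

The linear map $T=(T_i)$ is injective on pairs $(\pi,c)$ with $\deg\pi\le k-3$. Indeed, suppose $T(\pi,c)=0$. If $c\ne0$, then $\pi$ has the sign of $-cW$ somewhere inside each $I_i$. These signs alternate, so $\pi\ne0$ has $k-2$ zeros, which is impossible. If $c=0$, then $\pi$ vanishes inside each $I_i$, and so $\pi=0$.

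Let $\chi\in C_c^\infty(-\frac14,\frac14)$ equal $1$ on $[-\frac18,\frac18]$, and define
\[
U^\pm(t)=\sum_j\chi\Big(\frac{t-a_j}{a_j}\Big)\,r_j^m\,(p\pm Wq_-)\Big(\frac{t-a_j}{r_j}\Big).
\]
The polynomials have degree at most $m-1$, so the $m$th derivative of the $j$th term is $O(r_j/a_j)$. By Lemma~\ref{l-sum}, $U^\pm$ are of class $C^m$, and their $m$th derivatives vanish at $0$. They have the same restriction $u$ to $K$. Let $h^\pm$ be the restrictions to $K$ of the vertical components of their lifts. We claim that $(u,\frac12(h^++h^-))$ has no horizontal $C^m$ extension.

Suppose $(U,H)$ is one. Averaging \eqref{e-T} for $q=q_-$ and $q=-q_-$ gives
\[
\A(U_j;I_i)-\A(p;I_i)=T_i(0,-1).
\]
Since $U-U^+$ vanishes on $K$, we have $U_j^{(m)}\to0$ uniformly on $[0,k-1]$. Interpolate $U_j-p$ at $0,\dots,k-1$ and two further fixed points of $[0,k-1]$. This gives $U_j=p+Wq_j+R_j$, where $q_j$ is affine, $R_j$ vanishes at these $m$ points, and $R_j\to0$ in $C^1([0,k-1])$. By \eqref{e-area}, \eqref{e-T}, and the injectivity of $T$,
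\[
\big|[q_j,p']\big|+|Q(q_j)+1|=o(1+|q_j|),
\]
in any fixed norms on these spaces of polynomials. The bound on the first term gives $q_j=\tau_jq_++o(1+|\tau_j|)$ for some $\tau_j\in\R$. Hence $Q(q_j)=\tau_j^2+o(1+\tau_j^2)$. The bound on the second term then reads $1+\tau_j^2=o(1+\tau_j^2)$, which is absurd.
\end{proof}

\subsection{Domains of higher dimension}
For $n=1$ we use the known obstruction to filling horizontal spheres; see \cite{BF}. For $n\ge2$ we show that the area along a segment can be determined by a large number of nearby data points, although no $N$ of them detect this.

\begin{proof}[Proof of Theorem~\ref{t-dim}]
It suffices to treat $d=2$, since maps can be restricted to $\R^2$ or extended independently of the other variables.

\emph{The case $n=1$.} The curve $(\sin\theta,\sin2\theta)$ has a $2\pi$-periodic lift $\Gamma$. Let $K$ be the unit circle and $\g(e^{i\theta})=\Gamma(\theta)$. Fix $N+1$ disjoint open arcs. For each, fix $\Psi\in C_c^\infty(\R^2)$ which equals a branch of the argument on the complementary arc. Any $N$ points miss one of the arcs, so one of the $N+1$ horizontal maps $\Gamma\circ\Psi$ interpolates them.

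If $(f,g,h)$ were a horizontal $C^1$ extension of $\g$, then $\oint g\,df=0$ around every circle. By Stokes' theorem, $df\wedge dg=0$, and hence $\oint_Kfg\,df=0$. But this integral equals $\pi/2$.

\emph{The case $n\ge2$.} Fix disjoint open intervals $J_0,\dots,J_N\subseteq(0,1)$. Choose curves $w_i\in C_c^\infty(J_i,\operatorname{span}\{e_3,e_4\})$ such that $\eta_i(t)=\A(w_i;0,t)$ satisfies $\eta_i(1)=1$. Let $E\subseteq(0,1]\times[0,1]$ be a finite set, $\delta$-dense in $[0,1]^2$, whose points have distinct first coordinates. For $0<r<\frac12$, put $\rho=\Phi(r)$ and
\[
K=rE\cup\{(0,0),(0,r)\}.
\]
Define $\g(s,t)=(se_1,0)$ on $K$, except that $\g(0,r)=(0,\rho^2)$. We will choose $\delta$ depending on $M$, and then $r$ depending on $E$.

Choose $\theta_i\in C_c^\infty(0,2)$ equal to the constant $-\eta_i(t)$ near $s$, for each $(s,t)\in E$. Put $\Theta_i(s)=\rho^2\theta_i(s/r)$. Fix $\sigma\in C_c^\infty(\R)$ with $\sigma(s)=s$ on $[-1,1]$, and let
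\[
F_i(s,t)=\Big(\sigma(s)e_1-\Theta_i'(s)e_2+\rho\,w_i(t/r),\ \ \Theta_i(s)-\tfrac12s\Theta_i'(s)+\rho^2\eta_i(t/r)\Big).
\]
Differentiation shows that $F_i$ is horizontal. It agrees with $\g$ at each $(s,t)\in K$ with $t/r\notin J_i$. So any $N$ points are interpolated by some $F_i$.

For a fixed $\varphi$ with bounded derivatives up to order $m+1$, the norm in (1) of $\rho\varphi(\cdot/r)$ is bounded independently of $r$. The terms involving $\theta_i$ carry an additional factor $\rho$ or $\rho/r=r^{m-1}\omega(r)$, which tends to $0$ with $r$. Thus (1) holds for small $r$, with $C$ independent of $E$.

Now let $(U,H)$ be a horizontal extension with $\|U\|_\omega\le M$. On $[0,1]^2$, set
\[
v(s,t)=\rho^{-1}\big(U(rs,rt)-rse_1\big).
\]
The oscillation of $D^mv$ is at most $2M$. Comparing $v$ with its Taylor polynomial gives $\sup|Dv|\le C_1(\sup|v|+M)$, with $C_1=C_1(m,n)$. Since $v$ vanishes on $E$, we also have $\sup|v|\le\delta\sup|Dv|$. For $\delta\le1/(2C_1)$ it follows that $|Dv|\le2C_1M$ and $|v|\le2C_1M\delta$. Horizontality on the segment from $(0,0)$ to $(0,r)$ now gives
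\[
1=\A(v(0,\cdot);0,1)\le8C_1^2M^2\delta.
\]
This fails if $\delta$ is small enough, which proves (2).
\end{proof}

\subsection{Groups of higher step}
Rigid curves are a known obstruction to extension beyond step two \cite{Sp,JS}. We use two rigid curves which meet at all integer times but have different velocities there.

\begin{proof}[Proof of Theorem~\ref{t-step}]
Fix an odd integer $\nu\ge m+3$. Let $B$ be the Bernoulli polynomial of degree $\nu$, and let $\psi$ be the $1$-periodic extension of $B|_{[0,1]}$. Then $\psi$ is odd and of class $C^{m+1}$. Its zeros are the points of $\frac12\mathbb Z$, and they are simple. Consider the set of monomials
\[
\mathcal M=\{x^jy:0\le j\le2\nu\}\cup\{y^bw^a:1\le a+2b\le4\}
\]
and, on $\R^3\times\R^{\mathcal M}$, the vector fields
\[
\partial_x+\sum_{F\in\mathcal M}F\,\partial_{z_F},\qquad\partial_y,\qquad\partial_w.
\]
They are homogeneous of degree one when $z_F$ has weight $1+\deg F$. The Lie algebra they generate is spanned by them and the fields $\sum_F(\partial^\alpha F)\partial_{z_F}$ with $(x,y,w)^\alpha\in\mathcal M$. Together these form a basis of the tangent space at each point. Hence they are the left invariant fields of a Carnot group $\G$ \cite[Section~4.2]{BLU}. A curve is horizontal when $z_F'=F(x,y,w)x'$ for all $F\in\mathcal M$.

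Fix $L>0$. For a function $w(t)$, consider the lift of $(Lt,w^2,w)$ which has all $z_F=0$ at $t=0$. The increments of the $z_F$ over an interval are determined by the \emph{moments}
\[
\int w,\qquad\int w^3,\qquad\int w^4,\qquad\int t^jw^2\quad(0\le j\le2\nu).
\]
The functions $\psi$ and $-\psi$ have the same moments between consecutive integers. So their lifts $\Gamma_+$ and $\Gamma_-$ agree at all integers.

\smallskip
\noindent\textbf{Claim.} There is $w_*\in C^{m+1}([-1,1])$, equal to $\psi$ near $-1$ and to $-\psi$ near $1$, with the same moments on $[-1,1]$ as $\psi$.
\smallskip

The function $w_0$ which equals $\psi$ on $[-1,0]$ and $-\psi$ on $[0,1]$ has the correct moments, but it has a corner at $0$. The derivative of the moment map at $w_0$ is surjective on $C_c^\infty((-1,1)\setminus\{0\})$. Otherwise there would be a nontrivial relation $\pi w_0+c_1+c_3w_0^2+c_4w_0^3=0$, with $\pi$ a polynomial. Evaluating at $\frac12$ gives $c_1=0$. Dividing by $w_0$ then gives the polynomial identities
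\[
-\pi(t)=c_3B(t+1)+c_4B(t+1)^2=-c_3B(t)+c_4B(t)^2.
\]
The coefficients of $t^{2\nu-1}$ and $t^\nu$ give $c_4=0$ and $c_3=0$, and then $\pi=0$.

So the derivative is an isomorphism on the span of finitely many test functions supported away from $0$. Multiply $w_0$ by a smooth cutoff which vanishes near $0$ and equals $1$ outside a very small neighborhood of $0$. This changes the moments arbitrarily little. By the inverse function theorem, adding a combination of the test functions restores them. This proves the claim.

Let $R=N+m+4$ and $K=\{0,1,\dots,R\}\cup\{\frac14,R-\frac14\}$. Put $\g=\Gamma_+$ on $K$, except that $\g=\Gamma_-$ at $R-\frac14$. A set $X$ of at most $N$ points omits some integer $i\in[2,R-2]$. Take $w=\psi$ for $t\le i-1$, $w=w_*(t-i)$ on $[i-1,i+1]$, and $w=-\psi$ for $t\ge i+1$. Equality of moments is preserved by translation in $t$. So the lift equals $\Gamma_+$ up to time $i-1$ and $\Gamma_-$ from time $i+1$ on, and it interpolates $\g$ on $X$. Its seminorm is bounded independently of $L$ and $N$.

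Suppose a horizontal extension of $\g$ has seminorm at most $M$. Then $x(t)-Lt$ vanishes at $0,\dots,R$. By Lemma~\ref{l-basic}(2), $x'>0$ on $[0,R]$ if we choose $L>M\Phi(R)/R$. Thus $y$ and $w$ are $C^1$ functions of $x\in[0,LR]$. On $[Li,L(i+1)]$, the function $\psi(x/L)^2$ is a polynomial of degree $2\nu$. Hence the integrals
\[
\int\big(y-\psi(x/L)^2\big)^2\,dx,\qquad\int(y-w^2)^2\,dx
\]
over this interval are determined by $\g(i)$ and $\g(i+1)$. They vanish, because they do for $\Gamma_+$. So $w^2=\psi(x/L)^2$ on $[0,LR]$. Since $w$ is $C^1$ and the zeros of $\psi$ are simple, $w=\pm\psi(x/L)$ with a single sign throughout. The data at $\frac14$ and $R-\frac14$ require opposite signs. Therefore $\N_\omega(\g;K)\ge M$.
\end{proof}

\end{document}
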